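\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\GG}{\mathbb{G}_{n}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\mfrak}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\calclayout

\begin{document}

\title{Chromatic Picard groups via cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pstr\k{a}gowski's theorem that the $K(n)$-local Picard group is isomorphic to the group of invertible Morava modules when $2p-2>n^{2}+n$.
\end{abstract}

\maketitle

\section{Introduction}

The Picard group of a symmetric monoidal category consists of the isomorphism classes of its invertible objects. For the category $\Sp_{K(n)}$ of $K(n)$-local spectra at a prime $p$, it was first studied by Hopkins, Mahowald and Sadofsky \cite{HMS}. Their main tool is the completed homology
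\[
E_{*}^{\vee}X=\pi_{*}L_{K(n)}(E\wedge X),
\]
where $E$ is Morava $E$-theory of height $n$. For invertible $X$, this is an \emph{invertible Morava module}: a graded $E_{*}$-module, free of rank one, with a continuous semilinear action of the Morava stabilizer group $\GG$. Such modules are the same as invertible $E_{*}^{\vee}E$-comodules \cite[5.4]{BH}, and they form a group $\Pic(E_{*}^{\vee}E)$ under the tensor product.

At large primes, an invertible spectrum is determined by its Morava module \cite[7.5]{HMS}. The harder question is whether every invertible Morava module occurs. Pstr\k{a}gowski showed that it does when $2p-2>n^{2}+n$ \cite{Pst}. We reprove his theorem, in the slightly larger range that has since become known.

\begin{theorem}[\ref{thm:main}]
\label{thm:intro}
If $2p-2\geq n^{2}$ and $(p-1)\nmid n$, and so in particular if $2p-2>n^{2}+n$, then $E_{*}^{\vee}\colon\Pic(\Sp_{K(n)})\to\Pic(E_{*}^{\vee}E)$ is an isomorphism.
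\end{theorem}

The idea is to work with $E$-\emph{cohomology}, as a module over the ring of operations $\Lambda=E^{0}E$. This has two advantages. First, an even invertible Morava module differs from the trivial one only by an automorphism of $\Lambda$. It therefore inherits a finite projective resolution from the trivial $\GG$-module $\Zp$. Second, finitely generated projective $\Lambda$-modules are realized by retracts of finite sums of copies of $E$, and maps into these are given by the Yoneda lemma. The spectrum we want is then obtained by taking $n^{2}$ successive fibres, and the same induction proves its uniqueness.

The proof in \cite{Pst} uses a realization functor for $E_{*}E$-comodules, taken from the work on chromatic algebraicity \cite{PstAlg}. It realizes the quotients of a Morava module by powers of the maximal ideal, and controls their limit by local duality. A second proof, suggested by Goerss and recorded in \cite{Pst}, uses a descent spectral sequence for the Picard space, which has been constructed by Heard \cite{Heard}, Mor \cite{Mor} and Li--Zhang \cite{LZ}. Goerss and Hopkins outline a third, by way of a Toda-style obstruction theory for Morava modules \cite[Remark 2.4]{GH}. Finally, Barthel, Schlank, Stapleton and Weinstein compute $\Pic(E_{*}^{\vee}E)$ using $p$-adic geometry, and obtain surjectivity whenever $(n,p)\neq(2,2)$ \cite{BSSW}.

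The argument below needs no spectral sequence, no infinite tower and no derived completion, and it uses the action of $\GG$ on $E$ only up to homotopy. Besides the basic description of $E$ and $\GG$, its inputs are the invertibility criterion of \cite{HMS}, the computation of $E^{*}E$, and the classical finiteness properties of compact $p$-adic Lie groups.

The closest earlier work is the outline of Goerss and Hopkins, together with Henn's resolution of the $K(n)$-local sphere by retracts of finite sums of copies of $E$ \cite{Henn}, \cite[\S3.2]{HennCourse}, which he attributes in essence to Morava; see also \cite{GHMR}. We twist the algebraic resolution underlying Henn's. Realizing a short resolution in the presence of sparseness is an old method, found in various forms in the work of Toda \cite{Toda}, Bousfield \cite{Bousfield} and Wolbert \cite{Wolbert}. Twisting a completed group ring by a character is standard in Iwasawa theory, and Dwyer, Greenlees and Iyengar have studied invertible spectra through modules over the endomorphism spectrum of $E$ \cite{DGI}. Our contribution is to combine these ideas over the ring $\Lambda$, where no general realization theory has to be set up.

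\section{Chromatic Picard groups via cohomology operations}

Fix a prime $p$ and a height $n\geq1$. We take $E$ to be the Morava $E$-theory of the Honda formal group over $\mathbb{F}_{p^{n}}$. It is a $K(n)$-local ring spectrum with
\[
E_{*}=E_{0}[u^{\pm1}],\qquad E_{0}=W(\mathbb{F}_{p^{n}})[[u_{1},\ldots,u_{n-1}]],\qquad |u|=-2,
\]
and we write $\mfrak=(p,u_{1},\ldots,u_{n-1})$. The group $\GG=\mathbb{S}_{n}\rtimes\mathrm{Gal}(\mathbb{F}_{p^{n}}/\mathbb{F}_{p})$ acts on $E$ by ring maps. Each $\zeta$ in the group $\mu\subset\Zp^{\times}$ of $(p-1)$st roots of unity determines a central element $[\zeta]\in\GG$, which acts trivially on $E_{0}$ and sends $u$ to $\zeta u$ \cite[\S1.1]{GH}.

We recall the three results on which the proof depends.

\begin{theorem}[{\cite[1.3]{HMS}}]
\label{thm:hms}
A $K(n)$-local spectrum $X$ is invertible if and only if $K(n)_{*}X$ is one-dimensional over $K(n)_{*}$, if and only if $E_{*}^{\vee}X$ is free of rank one over $E_{*}$.
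\end{theorem}

To use this with cohomology, let $K$ be the spectrum obtained from $E$ by coning off the regular sequence $p,u_{1},\ldots,u_{n-1}$. If $E^{*}X$ is free of finite rank $r$, the associated long exact sequences give $K^{*}X\cong E^{*}X/\mfrak$. Now $K$ is a finite sum of suspensions of $K(n)$, and $K(n)^{*}X$ is dual to $K(n)_{*}X$, so a dimension count shows that $K(n)_{*}X$ has dimension $r$. Hence, for $K(n)$-local $X$,
\begin{equation}
\label{eq:detect}
E^{*}X=0\ \Longrightarrow\ X\simeq0,\qquad\qquad E^{*}X\text{ free of rank one}\ \Longrightarrow\ X\text{ invertible}.
\end{equation}

\begin{theorem}[\cite{Hovey}]
\label{thm:operations}
We have $E^{1}E=0$, and the ring $\Lambda=E^{0}E$ is the completed twisted group ring
\[
E_{0}[[\GG]]=\varprojlim_{k,U}\,(E_{0}/\mfrak^{k})[\GG/U],
\]
where $U$ runs over the open normal subgroups. Here $a\in E_{0}$ and $g\in\GG$ correspond to the self-maps of $E$ that they induce, and the product is the continuous extension of $(ag)(bh)=a\,g(b)\,gh$.
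\end{theorem}

Composition makes $E^{i}Y$ a left $\Lambda$-module for every spectrum $Y$. We do not put a topology on $\Lambda$-modules. By a \emph{finite resolution of length $d$} of a module $N$, we mean an exact sequence $0\to P_{d}\to\cdots\to P_{0}\to N\to0$ with every $P_{i}$ finitely generated and projective.

\begin{theorem}[Lazard, Serre, Brumer \cite{Lazard,Serre,Brumer}]
\label{thm:lazard}
Let $G$ be a compact $p$-adic Lie group of dimension $d$ with no element of order $p$. Then $\Zp[[G]]$ is Noetherian, and the trivial module $\Zp$ has a finite resolution of length $d$.
\end{theorem}

The group $\GG$ has dimension $n^{2}$, and it has no element of order $p$ if neither $p-1$ nor $p$ divides $n$ \cite[\S3.2, \S4.3]{HennCourse}.

We now prove two lemmas. The first provides resolutions, and the second realizes them.

\begin{lemma}
\label{lem:resolution}
Suppose that neither $p-1$ nor $p$ divides $n$. Let $M$ be a free $E_{0}$-module of rank one with a continuous semilinear $\GG$-action. Then the actions of $E_{0}$ and $\GG$ extend to a $\Lambda$-module structure for which $M$ has a finite resolution of length $n^{2}$. For $M=E_{0}$, evaluation at $1$ gives $\Hom_{\Lambda}(E_{0},N)\cong N^{\GG}$ for every $\Lambda$-module $N$.
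\end{lemma}

\begin{proof}
We begin with $M=E_{0}$. Let $R=\Zp[[\GG]]\subset\Lambda$. As a topological group, $E_{0}$ is a product $\prod_{\alpha}\Zp$, so $\Lambda\cong\prod_{\alpha}R$ as a right $R$-module. Since $R$ is Noetherian, $\Lambda\otimes_{R}Q\cong\prod_{\alpha}Q$ naturally in the finitely generated $R$-module $Q$. Thus $\Lambda\otimes_{R}-$ is exact on such modules, and $\Lambda\otimes_{R}\Zp\cong E_{0}$, with the usual actions of $E_{0}$ and $\GG$. Applying this functor to the resolution of Theorem \ref{thm:lazard} gives a finite resolution of $E_{0}$ of length $n^{2}$.

The left ideal of $R$ generated by the elements $g-1$ is dense in the augmentation ideal. It is also finitely generated, hence compact, so the two ideals agree. It follows that $\Hom_{\Lambda}(E_{0},N)\cong\Hom_{R}(\Zp,N)\cong N^{\GG}$.

For general $M$, choose a generator $x$ and write $gx=c(g)x$. The function $c\colon\GG\to E_{0}^{\times}$ is continuous, so the formula
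\[
\theta(ag)=a\,c(g)\,g
\]
extends to a continuous $E_{0}$-linear bijection $\theta\colon\Lambda\to\Lambda$, whose inverse is given by the function $1/c$. The identity $c(gh)=c(g)\,g(c(h))$ says that $\theta$ is a ring automorphism. Restrict the $\Lambda$-module $E_{0}$ along $\theta$. Then $ag$ acts by $b\mapsto a\,c(g)\,g(b)$, so $b\mapsto bx$ identifies the result with $M$. Restriction along an automorphism preserves finite resolutions, which proves the lemma.
\end{proof}

Call a $\Lambda$-module \emph{pure} if $\mu$ acts trivially on it. Call a spectrum $Y$ \emph{pure} if $E^{1}Y=0$ and $E^{0}Y$ is pure. For such a $Y$, the odd cohomology vanishes and $[\zeta]$ acts on $E^{2k}Y=u^{k}E^{0}Y$ as multiplication by $\zeta^{k}$. If $\zeta$ generates $\mu$ and $(p-1)\nmid k$, then $\zeta^{k}-1$ is a unit in $\Zp$. This gives the familiar sparseness:
\begin{equation}
\label{eq:sparse}
(E^{i}Y)^{\mu}=0\quad\text{if $Y$ is pure and }(2p-2)\nmid i.
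\end{equation}

\begin{lemma}
\label{lem:realization}
Let $N$ be a pure $\Lambda$-module with a finite resolution of length $d\leq2p-2$. Then there is a pure $K(n)$-local spectrum $X$ with $E^{0}X\cong N$ such that, for every pure spectrum $Y$,
\begin{enumerate}
\item[(a)] the map $[Y,X]\to\Hom_{\Lambda}(E^{0}X,E^{0}Y)$ is surjective, and is bijective if $d<2p-2$;
\item[(b)] $[\Sigma^{i}Y,X]=0$ for $0<i<2p-2-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The idempotent $\frac{1}{p-1}\sum_{\zeta\in\mu}[\zeta]$ is central in $\Lambda$. Multiplying the resolution by it, we may assume that all of its terms are pure. We argue by induction on $d$.

Suppose that $d=0$, so that $N$ is the image of an idempotent endomorphism of some $\Lambda^{r}$. For every spectrum $Z$, the map
\[
[Z,E^{\oplus r}]\to\Hom_{\Lambda}(\Lambda^{r},E^{0}Z)
\]
is bijective, both sides being $(E^{0}Z)^{r}$. Taking $Z=E^{\oplus r}$ lifts our idempotent to an idempotent of $E^{\oplus r}$ in the stable homotopy category, where idempotents split. The resulting retract $X$ is $K(n)$-local, has $E^{1}X=0$ and $E^{0}X\cong N$, and satisfies $[Z,X]\cong\Hom_{\Lambda}(N,E^{0}Z)$ for all $Z$. This proves (a). Since $[\Sigma^{i}Y,X]\cong\Hom_{\Lambda}(N,E^{-i}Y)$ and $N$ is pure, (b) follows from \eqref{eq:sparse}.

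Suppose that $d>0$, and let $0\to N'\to P\to N\to0$ be the first step of the resolution. The case $d=0$ gives a spectrum $J$ realizing $P$, and the case $d-1$ gives a spectrum $X'$ realizing $N'$. As $J$ is pure, property (a) for $X'$ shows that the inclusion $N'\to P$ is induced by a map $J\to X'$. Define $X$ by the fibre sequence
\[
X\to J\to X'.
\]
Then $X$ is $K(n)$-local, and the exact sequence $0\to E^{-1}X\to N'\to P\to E^{0}X\to0$ shows that $X$ is pure with $E^{0}X\cong N$.

For pure $Y$, consider the exact sequence
\[
[\Sigma^{i+1}Y,X']\to[\Sigma^{i}Y,X]\to[\Sigma^{i}Y,J]\to[\Sigma^{i}Y,X'].
\]
By (b) for $X'$, the first group vanishes when $0\leq i<2p-2-d$. If moreover $i>0$, the third group vanishes by (b) for $J$. This proves (b) for $X$. For $i=0$, property (a) for $J$ and $X'$ identifies the last map with $\Hom_{\Lambda}(P,E^{0}Y)\to\Hom_{\Lambda}(N',E^{0}Y)$, whose kernel is $\Hom_{\Lambda}(N,E^{0}Y)$. So $[Y,X]$ surjects onto $\Hom_{\Lambda}(N,E^{0}Y)$. If $d<2p-2$, the first group vanishes and this surjection is a bijection, which proves (a).
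\end{proof}

We can now prove the theorem.

\begin{theorem}
\label{thm:main}
Suppose that $2p-2\geq n^{2}$ and $(p-1)\nmid n$, as is the case when $2p-2>n^{2}+n$. Then $E_{*}^{\vee}\colon\Pic(\Sp_{K(n)})\to\Pic(E_{*}^{\vee}E)$ is an isomorphism.
\end{theorem}

\begin{proof}
If $2p-2>n^{2}+n\geq2n$, then $p-1>n$, so the hypotheses do hold in that case. They imply $n^{2}<p^{2}$, so that $p\nmid n$. Hence both lemmas apply, with $d=n^{2}$.

If $Y$ is invertible with inverse $Y^{-1}$, the canonical map $L_{K(n)}(E\wedge Y^{-1})\to F(Y,E)$ is an equivalence. It is $E$-linear and natural in $E$, so it gives an isomorphism of Morava modules
\[
E_{*}^{\vee}(Y^{-1})\cong E^{-*}Y.
\]
It is therefore enough to show that the homomorphism $Y\mapsto E^{-*}Y$ is bijective.

For injectivity, let $X$ be the spectrum that Lemma \ref{lem:realization} associates to the pure module $E_{0}$. Suppose that $Y$ is invertible and $E^{-*}Y\cong E_{*}$ as a Morava module. Then $Y$ is pure, and $E^{0}Y$ is free over $E_{0}$ on a $\GG$-invariant generator. By Lemma \ref{lem:resolution}, this generator defines an isomorphism of $\Lambda$-modules $E^{0}X\to E^{0}Y$. By Lemma \ref{lem:realization}(a), this isomorphism is induced by a map $Y\to X$. The cofibre has no $E$-cohomology, so $Y\simeq X$ by \eqref{eq:detect}. The same applies to $L_{K(n)}S^{0}$ in place of $Y$, and hence $Y\simeq L_{K(n)}S^{0}$.

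For surjectivity, let $M$ be an invertible Morava module. We are free to replace $M$ by a shift, so we may assume that it is concentrated in even degrees. The group $\mu$ acts $E_{0}$-linearly on $M_{0}$, and thus through a character $\mu\to E_{0}^{\times}$. As $E_{0}$ is a domain, this character takes values in the cyclic group $\mu$, so it is $\zeta\mapsto\zeta^{j}$ for some $j$. Then $\mu$ acts trivially on $M_{2j}=u^{-j}M_{0}$, and after a further shift we may assume that it acts trivially on $M_{0}$.

Lemmas \ref{lem:resolution} and \ref{lem:realization} now give a $K(n)$-local spectrum $X$ with $E^{1}X=0$ and $E^{0}X\cong M_{0}$ as $\Lambda$-modules. Thus $E^{-*}X\cong E_{*}\otimes_{E_{0}}M_{0}\cong M$, compatibly with the actions of $E_{*}$ and $\GG$, and $X$ is invertible by \eqref{eq:detect}.
\end{proof}

\begin{rem}
In the inductive step of Lemma \ref{lem:realization}, the construction of $X$ uses only the surjectivity in (a) for $X'$. So a pure module with a finite resolution of length $2p-1$ can still be realized, although (a) is no longer guaranteed. Consequently, the comparison map remains surjective when $n^{2}=2p-1$ and $(p-1)\nmid n$, for instance when $n=3$ and $p=5$. This matches the range obtained from the descent spectral sequence in \cite{LZ}.
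\end{rem}

\end{document}
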